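\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\e}{\operatorname{e}}

\begin{document}

\title{Elementary proofs of two theorems on $F$-thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
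\subjclass[2020]{Primary 13A35; Secondary 13H15, 14B05.}
\keywords{$F$-thresholds, $F$-pure thresholds, strong $F$-regularity, $F$-signature.}

\begin{abstract}
De Stefani, N\'u\~nez-Betancourt, and P\'erez proved that $F$-thresholds always exist, and that an $F$-finite $F$-pure standard graded Gorenstein algebra with $\fpt(\m)=c^\m(\m)$ is strongly $F$-regular, with $F$-signature at least $\e(R)/d!$. We give short elementary proofs of both theorems. The first follows from the monotonicity of one sequence, and the second from one containment of ideals. The second proof does not use the Gorenstein hypothesis, and so it answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Singularities in prime characteristic are often measured by limits attached to the iterates of the Frobenius map. Three such limits are the $F$-threshold \cite{MTW,HMTW}, the $F$-pure threshold \cite{TW}, and the $F$-signature \cite{HL,Tucker}. In this article we simplify the proofs of the two main theorems of De Stefani, N\'u\~nez-Betancourt, and P\'erez \cite{DSNBP} on these invariants.

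Musta\c{t}\u{a}, Takagi, and Watanabe \cite{MTW} defined $F$-thresholds in regular rings. For singular rings, the defining limit was at first known to exist only under extra hypotheses \cite{HMTW,HTW}. The general case is \cite[Theorem 3.4]{DSNBP}, which we prove in the following form.

\begin{theoremx}[{see Theorem \ref{Thm existence}}]\label{A}
Let $R$ be a Noetherian ring of prime characteristic $p$. Let $J$ be a proper ideal, let $\fa=(f_1,\ldots,f_r)\subseteq\sqrt{J}$, and set $\nu^J_\fa(p^e)=\max\{t\in\NN\mid \fa^t\not\subseteq J^{[p^e]}\}$. Then the sequence $(\nu^J_\fa(p^e)+r)/p^e$ is non-increasing. In particular, $c^J(\fa)=\lim\limits_{e\to\infty}\nu^J_\fa(p^e)/p^e$ exists.
\end{theoremx}

The proof in \cite{DSNBP} establishes an identity for powers of ideals by induction, deduces an estimate in two exponents, and compares a limit superior with a limit inferior. We replace these three steps by one division with remainder. The original proof is already short, and the underlying pigeonhole idea is the same as in \cite[Lemmas 3.2 and 3.3]{DSNBP}. Estimates of this kind are also standard for regular rings, and for $r=1$ ours is the known argument for principal ideals \cite[Section 2]{HMTW}. The only point here is that adding $r$ makes the sequence monotone.

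The simplification is much greater for the second theorem \cite[Theorem 6.13]{DSNBP}, where our method is different. That theorem is the case of the next statement in which $R$ is Gorenstein and $\delta=0$.

\begin{theoremx}[{see Theorem \ref{Thm main}}]\label{B}
Let $(R,\m,K)$ be an $F$-finite $F$-pure standard graded algebra of dimension $d$ and multiplicity $\e(R)$. If $\delta:=c^\m(\m)-\fpt(\m)<1$, then $R$ is strongly $F$-regular, and its $F$-signature satisfies
\[
s(R)\geq (1-\delta)^d\,\frac{\e(R)}{d!}.
\]
\end{theoremx}

The only earlier proof that we know for Gorenstein rings with $\delta=0$ is the original one. It computes $a$-invariants of Frobenius powers, shows that $R$ is a domain by means of compatible ideals and local cohomology, extends the base field, completes, and applies the tight closure criteria of \cite[Section 3]{HMTW}. A further computation with Hilbert-Kunz multiplicities bounds $s(R)$. We use none of these tools; in particular, we neither need nor reprove the results of \cite{DSNBP} on $a$-invariants and regularity. Instead, we show from the definitions that the splitting ideals $I_e$ satisfy
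\begin{equation}\label{Eq key}
I_e\subseteq \m^{\,p^e+b_\m(p^e)-\nu^\m_\m(p^e)},
\end{equation}
where $b_\m(p^e)$ is the largest $t$ with $\m^t\not\subseteq I_e$. The exponent grows like $(1-\delta)p^e$. Intersecting over $e$ gives strong $F$-regularity, and taking colengths gives the bound on $s(R)$.

The idea of bounding the $F$-signature by placing $I_e$ inside a power of $\m$ is not new. It goes back to Aberbach and Leuschke \cite{AL}. For section rings, the growth rate of the initial degree of $I_e$ is Pande's $\alpha_F$-invariant, which is compared with the $F$-signature in \cite{PandeAlpha}. Our contribution is the explicit containment \eqref{Eq key} and its proof.

The result of \cite{DSNBP} was extended there to normal Cohen-Macaulay algebras with Noetherian anti-canonical cover, using a Gorenstein criterion of Singh, Takagi, and Varbaro \cite{STV}. Pande \cite{PandeGor} later removed the condition on the cover from that criterion. This route works by reduction to the Gorenstein case, so it relies on the original proof. For a general $F$-finite $F$-pure standard graded algebra, \cite[Question 6.19]{DSNBP} asks whether $\fpt(\m)=c^\m(\m)$ implies $F$-rationality. Strongly $F$-regular rings are $F$-rational \cite{HH}, so Theorem \ref{B} gives a positive answer.

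\section{Notation and preliminaries}

All rings are commutative and Noetherian, of prime characteristic $p$, and $\NN$ contains $0$. For an ideal $J$, the ideal $J^{[p^e]}$ is generated by the elements $f^{p^e}$ with $f\in J$. We set $J^t=R$ for $t\leq 0$.

We write $F^e_*R$ for the additive group of $R$ with the module structure $y\cdot F^e_*z=F^e_*(y^{p^e}z)$. The ring is \emph{$F$-finite} if these modules are finitely generated. An $F$-finite ring is \emph{$F$-pure} if, for each $e$, some $R$-linear map $F^e_*R\to R$ sends $F^e_*1$ to $1$.

\begin{definition}[\cite{MTW,HMTW}]
For a proper ideal $J$ and an ideal $\fa\subseteq\sqrt{J}$, let
\[
\nu^J_\fa(p^e)=\max\{t\in\NN\mid \fa^t\not\subseteq J^{[p^e]}\}.
\]
The maximum exists because $J^{[p^e]}$ is proper and contains a power of $\fa$.
\end{definition}

A \emph{standard graded algebra} $(R,\m,K)$ is an $\NN$-graded ring generated over the field $R_0=K$ by finitely many linear forms, and $\m$ is the ideal these forms generate. If $d=\dim(R)$ and $\lambda$ denotes length, the multiplicity of $R$ is $\e(R)=\lim_{n\to\infty} d!\,\lambda(R/\m^n)/n^d$. The following definitions are the ones used in \cite{DSNBP}.

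\begin{definition}\label{Def invariants}
Let $(R,\m,K)$ be an $F$-finite $F$-pure standard graded algebra of dimension $d$. Its \emph{splitting ideals} \cite{AE} are
\[
I_e=\{f\in R\mid \psi(F^e_*f)\in\m \text{ for every }\psi\in\Hom_R(F^e_*R,R)\}.
\]
They contain $\m^{[p^e]}$, and they are proper by $F$-purity. Hence
\[
b_\m(p^e)=\max\{t\in\NN\mid \m^t\not\subseteq I_e\}
\]
is well defined. The \emph{$F$-pure threshold} \cite{TW,DSNB} and the \emph{$F$-signature} \cite{HL,Tucker} are
\[
\fpt(\m)=\lim_{e\to\infty}\frac{b_\m(p^e)}{p^e}
\qquad\text{and}\qquad
s(R)=\lim_{e\to\infty}\frac{\lambda(R/I_e)}{p^{ed}}.
\]
The ring $R$ is \emph{strongly $F$-regular} if $\bigcap_{e\in\NN}I_e=0$.
\end{definition}

\begin{remark}
The condition $\bigcap_e I_e=0$ yields the splittings in the original definition of Hochster and Huneke \cite{HH}. Indeed, let $c\neq 0$ have top homogeneous component $c_t$, of degree $t$. Choose $e$ and $\psi$ with $\psi(F^e_*c_t)\notin\m$, and grade $F^e_*R$ by $\deg(F^e_*z)=\deg(z)/p^e$. The component of $\psi$ of degree $-t/p^e$ sends $F^e_*c_t$ to a nonzero element of $K$, and it kills the components of $F^e_*c$ of lower degree. After rescaling, it sends $F^e_*c$ to $1$.
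\end{remark}

\section{Existence of the $F$-threshold $c^J(\fa)$}

In this section we prove Theorem \ref{A}.

\begin{theorem}\label{Thm existence}
Let $J$ be a proper ideal of $R$, and let $\fa=(f_1,\ldots,f_r)\subseteq\sqrt{J}$. Then the sequence $(\nu^J_\fa(p^e)+r)/p^e$ is non-increasing. In particular, the $F$-threshold exists, and
\[
c^J(\fa):=\lim_{e\to\infty}\frac{\nu^J_\fa(p^e)}{p^e}=\inf_{e\in\NN}\frac{\nu^J_\fa(p^e)+r}{p^e}.
\]
\end{theorem}

\begin{proof}
Choose a monomial $f_1^{\alpha_1}\cdots f_r^{\alpha_r}\notin J^{[p^{e+1}]}$ with $\sum\alpha_i=\nu^J_\fa(p^{e+1})$, and let $\beta_i=\lfloor\alpha_i/p\rfloor$. The $p$-th power of $f_1^{\beta_1}\cdots f_r^{\beta_r}$ divides this monomial, so $f_1^{\beta_1}\cdots f_r^{\beta_r}\notin J^{[p^e]}$. Therefore
\[
\nu^J_\fa(p^{e+1})+r=\sum_{i=1}^r(\alpha_i+1)\leq p\sum_{i=1}^r(\beta_i+1)\leq p\left(\nu^J_\fa(p^e)+r\right).
\]
Thus the sequence is non-increasing. Being non-negative, it converges to its infimum, and $\nu^J_\fa(p^e)/p^e$ has the same limit because $r/p^e\to 0$.
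\end{proof}

\section{The difference $c^\m(\m)-\fpt(\m)$ for standard graded rings}

In this section we prove Theorem \ref{B}. We begin with a degree count. It is a form of the known fact that $F^e_*R$ is generated in degrees at most $\nu^\m_\m(p^e)/p^e$ \cite[Remark 4.8]{DSNB}.

\begin{lemma}\label{Lemma degrees}
Let $(R,\m,K)$ be a standard graded algebra, $q=p^e$, and $\nu=\nu^\m_\m(q)$. Then $\m^{\nu+1+(n-1)q}\subseteq(\m^n)^{[q]}$ for all $n\in\NN$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial, and the case $n=1$ holds by the definition of $\nu$. Assume the claim for some $n\geq 1$. A form $g$ of degree $\nu+1+nq$ lies in $\m^{[q]}$, so $g=\sum x_i^qg_i$ with the $x_i$ linear forms and the $g_i$ forms of degree $\nu+1+(n-1)q$. Each $g_i$ lies in $(\m^n)^{[q]}$, hence $g\in(\m^{n+1})^{[q]}$.
\end{proof}

Next we prove the containment \eqref{Eq key}. The idea is to evaluate a map on $f^qh=f\cdot f^{q-1}h$ in two ways.

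\begin{proposition}\label{Prop containment}
Let $(R,\m,K)$ be an $F$-finite $F$-pure standard graded algebra. Let $q=p^e$, $\nu=\nu^\m_\m(q)$, and $b=b_\m(q)$. Then $I_e\subseteq\m^{q+b-\nu}$.
\end{proposition}

\begin{proof}
Since $\m^b\not\subseteq I_e$, there are $h\in\m^b$ and $\psi\in\Hom_R(F^e_*R,R)$ with $u:=\psi(F^e_*h)\notin\m$. Let $f\in I_e$. It suffices to show that, if $f\in\m^n$ and $0\leq n<q+b-\nu$, then $f\in\m^{n+1}$.

We have $f^{q-1}h\in\m^{n(q-1)+b}$, and the upper bound on $n$ says exactly that
\[
n(q-1)+b\geq \nu+1+(n-1)q.
\]
By Lemma \ref{Lemma degrees}, we can write $f^{q-1}h=\sum_j y_j^qz_j$ with $y_j\in\m^n$ and $z_j\in R$. Each $z_jf$ lies in the ideal $I_e$, so
\[
fu=\psi\left(F^e_*(f^qh)\right)=\sum_j y_j\,\psi\left(F^e_*(z_jf)\right)\in\m^n\cdot\m.
\]
As $u$ is a unit modulo $\m^{n+1}$, we get $f\in\m^{n+1}$.
\end{proof}

Both conclusions of Theorem \ref{B} now follow by letting $e$ grow.

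\begin{theorem}\label{Thm main}
Let $(R,\m,K)$ be an $F$-finite $F$-pure standard graded algebra of dimension $d$. If $\delta:=c^\m(\m)-\fpt(\m)<1$, then $R$ is strongly $F$-regular and $s(R)\geq(1-\delta)^d\e(R)/d!$. In particular, if $\fpt(\m)=c^\m(\m)$, then $R$ is strongly $F$-regular and $s(R)\geq\e(R)/d!$.
\end{theorem}

\begin{proof}
Let $n_e=p^e+b_\m(p^e)-\nu^\m_\m(p^e)$. Then $n_e/p^e\to 1-\delta>0$, so $n_e\to\infty$. Proposition \ref{Prop containment} gives $\bigcap_e I_e\subseteq\bigcap_e\m^{n_e}=0$, and
\[
s(R)=\lim_{e\to\infty}\frac{\lambda(R/I_e)}{p^{ed}}
\geq\lim_{e\to\infty}\frac{\lambda(R/\m^{n_e})}{n_e^d}\left(\frac{n_e}{p^e}\right)^d
=\frac{\e(R)}{d!}\,(1-\delta)^d.\qedhere
\]
\end{proof}

The first example below shows that the hypothesis $\delta<1$ cannot be weakened to $\delta\leq 1$. The second shows that it holds for rings that are not Gorenstein.

\begin{example}
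Let $K$ be perfect, and let $R$ be the $F$-pure ring $K[x,y]/(xy)$. For every $\psi\in\Hom_R(F^e_*R,R)$, the element $\psi(F^e_*x)$ is killed by $y$, so it lies in $\m$. By symmetry, $I_e=\m$. Thus $b_\m(p^e)=0$, while $\nu^\m_\m(p^e)=p^e-1$. In this case \eqref{Eq key} is an equality, $\delta=1$, and $R$ is not strongly $F$-regular.
\end{example}

\begin{example}
Let $K$ be perfect, and let $R$ be the $n$-th Veronese subring of $S=K[x,y]$, with its standard grading. It has multiplicity $n$, and it is not Gorenstein for $n\geq3$. Let $q=p^e$ and $x^iy^j\in R$. If $i+j\geq(n+1)q$, then $\lfloor i/q\rfloor+\lfloor j/q\rfloor\geq n$, so $x^iy^j\in\m^{[q]}$. Hence $c^\m(\m)\leq(n+1)/n$. If $i,j<q$, then $F^e_*(x^iy^j)$ belongs to a free basis of $F^e_*S$ over $S$. Since $R$ is a direct summand of $S$, it follows that $x^iy^j\notin I_e$. Hence $\fpt(\m)\geq 2/n$. Therefore $\delta\leq 1-1/n$, and Theorem \ref{Thm main} gives $s(R)\geq 1/(2n)$.
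\end{example}

The proof of Theorem \ref{Thm main} needs the grading only for Lemma \ref{Lemma degrees}. This suggests a final question.

\begin{question}
Let $(R,\m)$ be an $F$-finite $F$-pure local ring with $c^\m(\m)-\fpt(\m)<1$. Must $R$ be strongly $F$-regular?
\end{question}

\begin{thebibliography}{DSNBP18}

\bibitem[AE05]{AE}
I.~M. Aberbach and F.~Enescu, \emph{The structure of $F$-pure rings}, Math. Z. \textbf{250} (2005), 791--806.

\bibitem[AL03]{AL}
I.~M. Aberbach and G.~J. Leuschke, \emph{The $F$-signature and strong $F$-regularity}, Math. Res. Lett. \textbf{10} (2003), 51--56.

\bibitem[DSNB18]{DSNB}
A.~De~Stefani and L.~N\'u\~nez-Betancourt, \emph{$F$-thresholds of graded rings}, Nagoya Math. J. \textbf{229} (2018), 141--168.

\bibitem[DSNBP18]{DSNBP}
A.~De~Stefani, L.~N\'u\~nez-Betancourt, and F.~P\'erez, \emph{On the existence of $F$-thresholds and related limits}, Trans. Amer. Math. Soc. \textbf{370} (2018), 6629--6650; arXiv:1605.03264.

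\bibitem[HH89]{HH}
M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France (N.S.) \textbf{38} (1989), 119--133.

\bibitem[HL02]{HL}
C.~Huneke and G.~J. Leuschke, \emph{Two theorems about maximal Cohen-Macaulay modules}, Math. Ann. \textbf{324} (2002), 391--404.

\bibitem[HMTW08]{HMTW}
C.~Huneke, M.~Musta\c{t}\u{a}, S.~Takagi, and K.-i. Watanabe, \emph{$F$-thresholds, tight closure, integral closure, and multiplicity bounds}, Michigan Math. J. \textbf{57} (2008), 463--483.

\bibitem[HTW11]{HTW}
C.~Huneke, S.~Takagi, and K.-i. Watanabe, \emph{Multiplicity bounds in graded rings}, Kyoto J. Math. \textbf{51} (2011), 127--147.

\bibitem[MTW05]{MTW}
M.~Musta\c{t}\u{a}, S.~Takagi, and K.-i. Watanabe, \emph{$F$-thresholds and Bernstein-Sato polynomials}, European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2005, 341--364.

\bibitem[Pan23]{PandeAlpha}
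S.~Pande, \emph{A Frobenius version of Tian's alpha-invariant}, arXiv:2311.00989.

\bibitem[Pan25]{PandeGor}
S.~Pande, \emph{The $F$-pure threshold versus the $a$-invariant for standard graded rings}, arXiv:2508.04940.

\bibitem[STV17]{STV}
A.~K. Singh, S.~Takagi, and M.~Varbaro, \emph{A Gorenstein criterion for strongly $F$-regular and log terminal singularities}, Int. Math. Res. Not. IMRN (2017), no.~21, 6484--6522.

\bibitem[TW04]{TW}
S.~Takagi and K.-i. Watanabe, \emph{On $F$-pure thresholds}, J. Algebra \textbf{282} (2004), 278--297.

\bibitem[Tuc12]{Tucker}
K.~Tucker, \emph{$F$-signature exists}, Invent. Math. \textbf{190} (2012), 743--765.

\end{thebibliography}

\end{document}
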